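\documentclass{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ed}{\operatorname{ed}}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{\sc Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Orbits of prime period and invariant measures\\ with prescribed asymptotic Maslov index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a closed manifold such that some higher homotopy group contains an element of infinite order. We show that for every time-periodic Tonelli Lagrangian on $M$ with global flow and every $r\geq 0$ there are contractible periodic orbits with bounded average action, whose minimal periods are diverging primes and whose asymptotic Maslov indices tend to $r$. If the Lagrangian is autonomous, or satisfies natural growth conditions of any order larger than one, these orbits converge to an invariant measure with asymptotic Maslov index $r$. This removes the dichotomy from a theorem of Abbondandolo and Figalli, and extends that theorem beyond finite fundamental groups and electro-magnetic Lagrangians. The proof uses a homotopical minimax class, which requires no finiteness assumption on the homology of the universal covering.
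\end{abstract}

\section*{Introduction}

The asymptotic Maslov index of an orbit of a Hamiltonian system is the average rate at which the linearized flow turns Lagrangian subspaces. Ruelle \cite{rue85} attached this number to invariant measures and established its continuity. When the system comes from a Tonelli Lagrangian, the Maslov index is a Morse index up to a bounded error \cite{dui76}. The asymptotic Maslov index $\hat\mu$ is then the mean number of conjugate points per unit of time.

Which values of $\hat\mu$ must occur on a given closed configuration space $M$? Abbondandolo and Figalli \cite{af08} studied this question when $\pi_1(M)$ is finite. They showed that the indices of contractible periodic orbits are dense in $[0,+\infty)$ for a large class of Hamiltonians. Their main result, \cite[Theorem 6.1]{af08}, concerns time-periodic electro-magnetic Lagrangians
\[
L(t,q,v)=\tfrac12|v|^2+\langle A(t,q),v\rangle-V(t,q),
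\]
and gives an alternative for each $r\geq0$. Either $r$ is the index of a contractible periodic orbit, or there are contractible periodic orbits with diverging minimal periods and indices tending to $r$, which converge to an invariant measure of index $r$. Either way one obtains a measure of index $r$ and action at most $C(1+r^2)$.

In this paper the finiteness of $\pi_1(M)$ is replaced by the condition
\begin{equation}\label{top}
\pi_k(M)\otimes\Q\neq0\quad\text{for some }k\geq2. \tag{T}
\end{equation}
Condition \eqref{top} holds for closed manifolds of positive dimension with finite fundamental group, and for their products with arbitrary closed manifolds. It also holds for connected sums of two non-simply connected manifolds of dimension at least three, and for every non-aspherical manifold of dimension at most four (Remark \ref{examples}). Some assumption is needed, since $\hat\mu$ vanishes identically for geodesic flows of non-positive curvature. Assuming \eqref{top}, we prove the following for every time-periodic Tonelli Lagrangian $L$ with global flow and every $r\geq0$ (Theorem \ref{main}):
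\begin{enumerate}
\item There is a sequence of contractible periodic orbits whose minimal periods are diverging primes and whose indices tend to $r$.
\item These orbits converge to an invariant measure $\eta$ with $\hat\mu(\eta)\leq r$ and with action at most $\max_{|v|\leq\kappa r}L$, where $\kappa$ depends only on the Riemannian manifold $M$.
\item The equality $\hat\mu(\eta)=r$ holds if $L$ is autonomous or \emph{tame}. Tame Lagrangians include the electro-magnetic ones, and more generally those with natural growth of any order larger than one.
\end{enumerate}
In particular, the second case of the alternative in \cite{af08} always holds. We also find at least $cT^2/\log T$ orbits of period at most $T$, with bounded average action and with index in any given interval of positive numbers (Corollary \ref{count}).

We know of no earlier strengthening of the main theorem of \cite{af08} for positive $r$. Measures of index zero have been found, even for conformally symplectic flows, by Arnaud, Florio and Roos \cite{afr22}. Statement (i) can be read as a form of the Conley conjecture with prescribed index. On cotangent bundles, versions of that conjecture are due to Long \cite{lon00}, Lu \cite{lu09}, Mazzucchelli \cite{maz11}, Hein \cite{hei11} and Viterbo \cite{vit18}. Those results do not need \eqref{top}, but they do not prescribe the index.

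The proof in \cite{af08} applies Sullivan's theorem on the homology of the free loop space, and Gromov's length estimate \cite{gro78}, to the compact universal covering of $M$. We keep its general scheme, which is to rescale families of loops, take a minimax and pass to the limit. Under \eqref{top}, however, the homology of the covering may be infinitely generated, and neither theorem applies. We work instead with explicit families of loops, which may be null-homologous, and show that a homotopy can lower their dimension only by a bounded amount. To control the minimal periods, we prove that the averaged minimax values decrease at a definite rate as the period grows, as long as they are attained by iterates of $1$-periodic orbits of positive index. By Sard's theorem, this can happen only for a negligible set of primes.

Two questions are left open. We do not know whether (iii) holds for all time-dependent Tonelli Lagrangians, since part of the index might escape to infinity. Nor do we treat manifolds whose universal covering is rationally acyclic but not contractible.

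\section{The asymptotic Maslov index of a Tonelli Lagrangian}

Throughout the paper $M$ is a closed connected Riemannian manifold of dimension $n$, $\T=\R/\Z$, and $L\in C^\infty(\T\times TM)$ is a Tonelli Lagrangian: $\partial_{vv}L>0$, and $L/|v|\to+\infty$ uniformly as $|v|\to+\infty$. We always assume that the Euler-Lagrange flow $\phi_t$ on $\T\times TM$ is global. We fix $C_0$ such that $L\geq|v|-C_0$, and we set
\[
\theta(\rho):=\max\{L(t,q,v)\mid |v|\leq\rho\},\qquad \A(\eta):=\int L\,d\eta .
\]
The function $\theta$ is continuous and non-decreasing. Invariant measures are Borel probability measures, and narrow convergence means convergence against bounded continuous functions.

For $x=(s,q,v)$ and an integer $k\geq1$, let $i_k(x)$ be the Morse index, with fixed end-points, of the solution through $x$ on $[s,s+k]$. Let $i_k^*(x)\leq i_k(x)+n$ be the index plus the nullity. The function $i_k$ is lower semicontinuous and $i_k^*$ is upper semicontinuous. Variations which vanish at one intermediate time form a subspace of codimension $n$, so
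\begin{equation}\label{cut}
0\leq i_{k+l}-i_k-i_l\circ\phi_k\leq n .
\end{equation}
If $\eta$ is invariant and $I_k(\eta):=\int i_k\,d\eta$, then $I_k(\eta)$ is superadditive in $k$ and $I_k(\eta)+n$ is subadditive. Hence $\hat\mu(\eta):=\lim_k I_k(\eta)/k$ exists in $[0,+\infty]$, and
\begin{equation}\label{unif}
I_k(\eta)\leq k\,\hat\mu(\eta)\leq I_k(\eta)+n .
\end{equation}
When finite, this number is the asymptotic Maslov index of $\eta$, see \cite[Section 5]{af08}.

Periods are those of orbits in $\T\times TM$, so they are integers. A $k$-periodic solution $\gamma$ carries a unique invariant measure, whose index we denote by $\hat\mu(\gamma)$. Let $m_k(\gamma)$ be the Morse index of $\gamma$ among $k$-periodic loops, and let $m_k^*(\gamma)\leq m_k(\gamma)+2n$ be the index plus the nullity. At every point $x$ of the orbit we have $0\leq m_k(\gamma)-i_k(x)\leq n$. Integrating and using \eqref{unif}, we get
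\begin{equation}\label{bott}
|m_k(\gamma)-k\,\hat\mu(\gamma)|\leq n .
\end{equation}

The second part of the next lemma is the continuity theorem of \cite{rue85} and \cite[Theorem 3.1]{af08}.

\begin{lem}\label{cont}
Let $(\eta_\nu)$ be invariant measures converging narrowly to $\eta$. Then $\eta$ is invariant and $\hat\mu(\eta)\leq\liminf\hat\mu(\eta_\nu)$. If $i_1$ is uniformly integrable, that is if
\[
\lim_{c\to+\infty}\ \sup_\nu\int_{\{i_1\geq c\}}i_1\,d\eta_\nu=0,
\]
then $\hat\mu(\eta)=\lim\hat\mu(\eta_\nu)$.
\end{lem}

\begin{proof}
Invariance follows from the continuity of $\phi_t$. Since $i_k$ is non-negative and lower semicontinuous,
\[
I_k(\eta)\leq\liminf I_k(\eta_\nu)\leq k\liminf\hat\mu(\eta_\nu).
\]
If $i_1$ is uniformly integrable, so is $i_k^*$, by \eqref{cut} and invariance. Upper semicontinuity then gives
\[
k\limsup\hat\mu(\eta_\nu)\leq \int i_k^*\,d\eta+n\leq I_k(\eta)+2n .
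\]
Divide both inequalities by $k$ and let $k\to+\infty$.
\end{proof}

\section{Tame Lagrangians}

We call $L$ \emph{tame} if for every $\epsilon>0$ there is $C_\epsilon>0$ such that
\begin{equation}\label{tame}
i_1(x)\leq\epsilon\int_0^1\bigl(L(\phi_t(x))-\min L\bigr)\,dt+C_\epsilon,\qquad\forall x\in\T\times TM .
\end{equation}
In this case every invariant measure satisfies
\begin{equation}\label{ui}
\int_{\{i_1\geq2C_\epsilon\}}i_1\,d\eta\leq2\epsilon\,(\A(\eta)-\min L),
\end{equation}
so $i_1$ is uniformly integrable along sequences with bounded action.

\begin{prop}\label{growth}
Assume that there are $\alpha>1$ and $c,C>0$ such that, in finitely many compact coordinate balls covering $M$,
\begin{equation}\label{natural}
\partial_{vv}L\geq c\,(1+|v|)^{\alpha-2}I,\qquad
|\partial_q^a\partial_v^bL|\leq C(1+|v|)^{\alpha-b}\quad\text{for }a+b\leq2 .
\end{equation}
Then $L$ is tame.
\end{prop}

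Electro-magnetic Lagrangians satisfy \eqref{natural} with $\alpha=2$, and their flow is global by \cite[Section 5]{af08}.

\begin{proof}
Let $\gamma$ be the solution through $x$ on $[s,s+1]$, and set $w=1+|\dot\gamma|$. We compute the second variation along $\exp_{\gamma(t)}(\lambda\xi(t))$. Denoting by primes the $\lambda$-derivatives of position and velocity at $\lambda=0$, we have in coordinates
\[
q'=\xi,\quad q''=O(|\xi|^2),\quad v'=\nabla_t\xi+O(w|\xi|),\quad v''=O(w|\xi|^2+|\xi||\nabla_t\xi|).
\]
By \eqref{natural}, the integrand of the second variation is at least
\[
c_1w^{\alpha-2}|\nabla_t\xi|^2-c_2w^{\alpha-1}|\xi||\nabla_t\xi|-c_2w^\alpha|\xi|^2\ \geq\ P|\nabla_t\xi|^2-Q|\xi|^2,
\]
where $P=c_1w^{\alpha-2}/2$, $Q=c_3w^\alpha$, and the positive constants $c_i$ do not depend on $\gamma$. If $\xi$ vanishes at the ends of an interval $J$, then
\[
\max_J|\xi|^2\leq\int_JP^{-1}\int_JP|\nabla_t\xi|^2 .
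\]
Hence the second variation on $J$ is non-negative when $\int_JP^{-1}\int_JQ\leq1$.

Let $E_1$ and $E_2$ be the integrals of $P^{-1}$ and $Q$ over $[s,s+1]$, and let $l=\lceil\sqrt{E_1E_2}\,\rceil$. With at most $2(l-1)$ points we can cut $[s,s+1]$ into intervals on which these integrals are at most $E_1/l$ and $E_2/l$. Variations vanishing at these points form a subspace of codimension at most $2n(l-1)$, so
\[
i_1(x)\leq2n\sqrt{E_1E_2}.
\]
Set $E=\int_s^{s+1}w^\alpha\geq1$, so that $E_2=c_3E$. If $\alpha\geq2$, then $E_1$ is bounded. If $1<\alpha<2$, then $E_1=O(E^{(2-\alpha)/\alpha})$ by H\"older's inequality. Thus
\[
i_1(x)=O\bigl(E^{\max\{1/2,\,1/\alpha\}}\bigr),
\]
and the exponent is less than one. Finally, integrating the first inequality of \eqref{natural} twice along rays gives $L\geq c_4(1+|v|)^\alpha-c_5$, and \eqref{tame} follows.
\end{proof}

\section{A minimax over families of large essential dimension}

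Let $\Lambda(M)$ be the space of continuous free loops in $M$, and let $\Lambda_k=W^{1,2}(\R/k\Z,M)$. By rescaling time, we regard maps into $\Lambda_k$ also as maps into $\Lambda(M)$.

Let $Z$ be a finite CW complex. The \emph{essential dimension} $\ed(g)$ of a continuous map $g:Z\to\Lambda(M)$ is the least $w$ such that $g$ is homotopic to a map which factors through a finite CW complex of dimension $w$. The space $\Lambda(M)$ is homotopy equivalent to a CW complex $Y$, see \cite{mil59}. By cellular approximation, $\ed(g)\leq w$ if and only if the induced map $Z\to Y$ can be deformed into the skeleton $Y^{(w)}$. The following result, proved in Appendix A, is the only place where \eqref{top} is used.

\begin{thm}\label{families}
Assume \eqref{top}. There are an even integer $d\geq2$, an integer $N\geq1$ and a number $\kappa>0$, depending only on the Riemannian manifold $M$, with the following property. For every $j\geq1$ there is a continuous map $g_j:(S^d)^j\to\Lambda_1$, whose values are contractible loops with speed at most $\kappa jd$, such that
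\[
\ed(g_j)\geq(j-N)d .
\]
\end{thm}

For $j>N$, let $\Gamma_k(j)$ be the class of continuous maps $g:Z\to\Lambda_k$, with values in the contractible loops, such that $Z$ is a finite CW complex and
\[
\dim Z\leq jd,\qquad \ed(g)\geq(j-N)d .
\]
This class contains the rescaling of $g_j$, whose loops have speed at most $\kappa jd/k$.

We shall use two known reductions. A Lagrangian is called \emph{quadratic} if it satisfies \eqref{natural} with $\alpha=2$.

\begin{description}
\item[Modification.] (\cite[Lemma 1.1 and Section 4]{af07}, after rescaling time.) For every $R>0$ there is a smooth time-periodic quadratic Lagrangian $L_R\geq|v|-C_0$ which equals $L$ for $|v|\leq R$. For all $A$ and $k$ there is a number $R(A,k)$ such that, if $R>R(A,k)$, every $k$-periodic solution of $L$ or of $L_R$ with average action at most $A$ has speed at most $R(A,k)$. In particular, $L$ and $L_R$ have the same such solutions, with the same actions and indices.

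\item[Discretization.] (\cite[Section 3]{maz11}.) Let $S^R_k(\gamma)=\int_0^kL_R(t,\gamma,\dot\gamma)\,dt$. For every $b\in\R$ there is a finite dimensional manifold $\mathcal N\subset\Lambda_k$ of broken solutions with the following properties. The function $F=S_k^R|_{\mathcal N}$ is smooth and $\{F\leq b\}$ is compact. Its critical points below $b$ are the $k$-periodic solutions with $S^R_k<b$, with the same index and nullity. The set $\{S^R_k<b\}$ can be deformed into $\mathcal N$ without increasing $S^R_k$.
\end{description}
Here $F$ is of class $C^\infty$ because the pieces of a broken solution are unique non-degenerate minimizers, which depend smoothly on their end-points. We define the finite numbers
\[
c^R_k(j):=\inf_{g\in\Gamma_k(j)}\max\,(S^R_k\circ g).
\]

\begin{prop}\label{minimax}
The Lagrangian $L_R$ has a contractible $k$-periodic solution $\gamma$ such that
\[
S^R_k(\gamma)=c_k^R(j),\qquad m_k(\gamma)\leq jd,\qquad m_k^*(\gamma)\geq(j-N)d .
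\]
\end{prop}

\begin{proof}
Write $c=c^R_k(j)$, $h=jd$ and $w=(j-N)d-1$. We discretize with $b=c+4$ and keep only the components of $\mathcal N$ which consist of contractible loops. Let $F_\nu$ be Morse functions with $|F_\nu-F|<1/\nu$ which converge to $F$ in $C^2_{\rm loc}$. Choose regular values $c_-\in(c-2/\nu,c-1/\nu)$ and $c_+\in(c+1/\nu,c+2/\nu)$ of $F_\nu$, and set $\mathcal N_\pm=\{F_\nu\leq c_\pm\}$. These sets are compact. Some $g\in\Gamma_k(j)$ takes values in $\mathcal N_+$, while no element of $\Gamma_k(j)$ takes values in $\mathcal N_-$.

By Morse theory there are a finite CW pair $(K,K_-)$ and a homotopy equivalence $\psi:(K,K_-)\to(\mathcal N_+,\mathcal N_-)$, where the cells of $K\setminus K_-$ correspond to the critical points in $\mathcal N_+\setminus\mathcal N_-$. Suppose that none of these points has index in $[w+1,h]$. Then $K^{(h)}$ is obtained from $K_-^{(h)}$ by attaching cells of dimension at most $w$.

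The restriction of $\psi$ to $K_-^{(h)}$ is not in $\Gamma_k(j)$, so the induced map to $Y$ can be deformed into $Y^{(w)}$. We extend this homotopy to $K^{(h)}$. Since the pair $(Y,Y^{(w)})$ is $w$-connected, we can then push the remaining cells into $Y^{(w)}$ as well. Thus $\ed(\psi|_{K^{(h)}})\leq w$. By cellular approximation, $g$ factors up to homotopy through $\psi|_{K^{(h)}}$. So $\ed(g)\leq w$, which is a contradiction.

Therefore $F_\nu$ has a critical point in $\mathcal N_+\setminus\mathcal N_-$ with index in $[w+1,h]$. A subsequence of these points converges to a critical point of $F$ at level $c$. The index bounds follow from the convergence of the Hessians.
\end{proof}

\section{Orbits with prescribed asymptotic Maslov index}

We can now state the main result, in which $\kappa$ is the constant of Theorem \ref{families}.

\begin{thm}\label{main}
Let $M$ be a closed connected manifold satisfying \eqref{top}, let $L\in C^\infty(\T\times TM)$ be a Tonelli Lagrangian with global flow, and let $r\geq0$. Then there is a sequence of contractible periodic orbits $\gamma_\nu$ such that:
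\begin{enumerate}
\item The minimal periods of $\gamma_\nu$ are prime numbers tending to $+\infty$, and $\hat\mu(\gamma_\nu)\to r$.
\item The associated measures $\eta_\nu$ converge narrowly to an invariant measure $\eta$, and
\[
\A(\eta)\leq\limsup_{\nu\to+\infty}\A(\eta_\nu)\leq\theta(\kappa r),\qquad\hat\mu(\eta)\leq r .
\]
\item If $L$ is tame or does not depend on time, then $\hat\mu(\eta)=r$.
\end{enumerate}
\end{thm}

An electro-magnetic Lagrangian is tame and satisfies $\theta(\kappa r)\leq C(1+r^2)$, and its measures of finite action have finite second moment. So Theorem \ref{main} contains \cite[Theorem 6.1]{af08}.

Let $e\in\R$ be the infimum of the average action over all smooth contractible loops with integer period. The first lemma says that the period of a family of loops can be increased at a cost close to $e$ per unit of time. The device of deforming a long iterated loop only a few copies at a time goes back to Bangert \cite{ban80} and to Bangert and Klingenberg \cite{bk83}.

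\begin{lem}\label{wait}
For every $\delta>0$ there are positive numbers $\rho$ and $B$ such that
\[
c^R_{k+l}(j)\leq c^R_k(j)+(e+\delta)\,l+B
\]
for all $R\geq\rho$, $j>N$ and $k,l\geq1$.
\end{lem}

\begin{proof}
Fix a smooth contractible loop $\gamma_0$ with integer period and average action less than $e+\delta$. Let $V_1,\dots,V_s$ be closed balls whose interiors cover $M$, and let $(\chi_i)$ be a partition of unity subordinate to these interiors. For $q\in V_i$ choose a path $[0,1]\to M$ from $q$ to $\gamma_0(0)$, smoothly in $q$ and $t$. Consider the loop which follows this path, runs through $\gamma_0$ a fixed number of times, and returns along the same path. If that number is large, this loop has an integer period $\tau$ and action at most $(e+\delta)\tau$, for all $i$ and all $q\in V_i$.

By contracting $\gamma_0$ with fixed base point and then retracting the path, we obtain continuous maps
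\[
\lambda_i:[0,1]\times V_i\to\Lambda_\tau .
\]
The loop $\lambda_i(u,q)$ is based at $q$, it is constant for $u=0$, and it is the loop just described for $u=1$. We can arrange that all these loops have speed at most some number $\rho$.

Given $l$, set $K=\lfloor l/\tau\rfloor$, $y_0=0$, $y_i=K(\chi_1+\dots+\chi_i)$, and
\[
u_{i,a}(q)=\max\bigl\{0,\ \min\{1,\ a-y_{i-1}(q),\ y_i(q)-a\}\bigr\},\qquad a=1,\dots,K .
\]
If $u_{i,a}(q)>0$, then $y_{i-1}(q)<a<y_i(q)$. This forces $q\in V_i$, and for given $a$ and $q$ it happens for at most one $i$. For $u\in[0,1]$ we define $W(u,q)\in\Lambda_l$ as follows. On $[(a-1)\tau,a\tau]$ it equals $\lambda_i(u\,u_{i,a}(q),q)$ if $u_{i,a}(q)>0$. At all other times it equals $q$. Since $\lambda_i(0,q)$ is constant, the map $W:[0,1]\times M\to\Lambda_l$ is continuous, and $W(0,q)$ is the constant loop $q$.

If $a$ has distance at least one from each of $y_0(q),\dots,y_s(q)$, then $u_{i,a}(q)=1$ for some $i$. This excludes at most $2s+2$ values of $a$. So, outside a set of times of measure at most $(2s+3)\tau$, the loop $W(1,q)$ consists of loops $\lambda_i(1,q)$. Its speed is at most $\rho$, so for $R\geq\rho$
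\[
S^R_l(W(1,q))\leq(e+\delta)\,l+B,\qquad B:=(2s+3)\,\tau\,\bigl(1+|\theta(\rho)|+|e+\delta|\bigr).
\]
Consider the concatenation map $\Lambda_k\to\Lambda_{k+l}$, $\gamma\mapsto\gamma*W(1,\gamma(0))$. Letting $u$ decrease to $0$, we see that as a map into $\Lambda(M)$ it is homotopic to the time rescaling. Hence it takes $\Gamma_k(j)$ into $\Gamma_{k+l}(j)$. It increases the action by at most $(e+\delta)l+B$, and the claim follows.
\end{proof}

\begin{lem}\label{sard}
Given $A\in\R$ and $r_0>0$, consider the $1$-periodic solutions $\gamma$ which have a contractible iterate, action at most $A$, and $\hat\mu(\gamma)\geq r_0$. The set $\Sigma(A,r_0)$ of their actions is a compact subset of $(e,+\infty)$ with Lebesgue measure zero.
\end{lem}

\begin{proof}
The $1$-periodic solutions with action at most $A$ have bounded speed, so they form a $C^1$-compact set. On this set the free homotopy class is locally constant. Moreover, $\hat\mu$ is continuous on it by Lemma \ref{cont}, because $i_1$ is locally bounded. Hence $\Sigma(A,r_0)$ is compact. By modification and discretization, it consists of critical values of a smooth function on a finite dimensional manifold. So it has measure zero by Sard's theorem.

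A solution $\gamma$ with a contractible iterate has action at least $e$. If equality holds, all its contractible iterates are minimizers. Then $m_k(\gamma)=0$ for arbitrarily large $k$, and $\hat\mu(\gamma)=0$ by \eqref{bott}. Therefore $\Sigma(A,r_0)\subset(e,+\infty)$.
\end{proof}

Set $D=Nd+3n$. Given $0<r_1<r_2$, let $\mathcal P_j$ be the set of primes $p$ with $r_1\leq jd/p\leq r_2$. We say that $p\in\mathcal P_j$ is \emph{good} if there is a contractible periodic orbit $\gamma$ with minimal period $p$, average action at most $\theta(\kappa r_2)$, and
\begin{equation}\label{window}
|p\,\hat\mu(\gamma)-jd|\leq D .
\end{equation}

\begin{prop}\label{primes}
The proportion of good primes in $\mathcal P_j$ tends to one as $j\to+\infty$.
\end{prop}

\begin{proof}
Let $A=\theta(\kappa r_2)$ and $\Sigma=\Sigma(A,r_1/2)$. By Lemma \ref{sard} there is $\delta>0$ with $\Sigma\subset[e+2\delta,+\infty)$. Let $\rho$ and $B$ be given by Lemma \ref{wait}. None of these objects depends on $j$.

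Fix a large $j$ and write $h=jd$. Choose $R$ larger than $\rho$, than $\kappa r_2$, and than the finitely many numbers $R(A,p)$, $p\in\mathcal P_j$. For $p\in\mathcal P_j$ the loops of the rescaled family $g_j$ have speed at most $\kappa r_2$, so
\[
a_p:=c^R_p(j)/p\leq A .
\]
The $p$-periodic solution $\gamma_p$ given by Proposition \ref{minimax} is therefore a solution for $L$, with average action $a_p$. It satisfies \eqref{window} by \eqref{bott}. In particular $\hat\mu(\gamma_p)\geq r_1/2$, since $j$ is large. If $p$ is not good, then $\gamma_p$ has minimal period one, and so $a_p\in\Sigma$.

Let $p<p'$ be elements of $\mathcal P_j$ which are not good. By Lemma \ref{wait},
\[
p'a_{p'}\leq pa_p+(e+\delta)(p'-p)+B .
\]
Since $a_{p'}\geq e+2\delta$, we deduce
\[
p\,(a_p-a_{p'})\geq(p'-p)(a_{p'}-e-\delta)-B\geq\delta\,(p'-p)-B .
\]
As $p\leq h/r_1$, this gives
\begin{equation}\label{spread}
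p'-p\leq\frac{h}{\delta r_1}\,|a_p-a_{p'}|+\frac B\delta .
\end{equation}

Let $\epsilon>0$. Cover the compact null set $\Sigma$ by finitely many intervals $J_1,\dots,J_s$, independent of $j$, with total length less than $\epsilon$. By \eqref{spread}, the primes which are not good and have $a_p\in J_i$ lie in an interval of length at most $h|J_i|/(\delta r_1)+B/\delta$. By the prime number theorem, an interval of length $\ell$ contained in $[h/r_2,h/r_1]$ contains $\ell/\log h+o(h/\log h)$ primes, uniformly over all such intervals. So the number of elements of $\mathcal P_j$ which are not good is at most
\[
\Bigl(\frac{\epsilon}{\delta r_1}+o(1)\Bigr)\frac h{\log h},
\]
while
\begin{equation}\label{pnt}
\#\mathcal P_j=\Bigl(\frac1{r_1}-\frac1{r_2}+o(1)\Bigr)\frac h{\log h}.
\end{equation}
Since $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
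For each $\nu\geq1$ we apply Proposition \ref{primes} with $r_1=r+1/\nu$ and $r_2=r+2/\nu$. We obtain a contractible orbit $\gamma_\nu$ with prime minimal period $p_\nu\geq\nu$ such that
\[
|\hat\mu(\gamma_\nu)-r|\leq\frac{2+D}{\nu},\qquad\A(\eta_\nu)\leq\theta\bigl(\kappa(r+2/\nu)\bigr).
\]
This proves (i).

Since $\int|v|\,d\eta_\nu\leq\A(\eta_\nu)+C_0$, the sequence $(\eta_\nu)$ is tight. After passing to a subsequence, it converges narrowly to a measure $\eta$. The action is narrowly lower semicontinuous, because $L$ is continuous and bounded from below. Together with Lemma \ref{cont}, this proves (ii).

For (iii) it suffices, by the same lemma, to check that $i_1$ is uniformly integrable. If $L$ is tame, this follows from \eqref{ui}. If $L$ is autonomous, we use conservation of energy, as in \cite[Remark 6.4]{af08}. At some time the speed of $\gamma_\nu$ is at most $\A(\eta_\nu)+C_0$, so the energies of these orbits are bounded. The orbits then lie in a common compact set, on which $i_1$ is bounded.
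\end{proof}

\begin{cor}\label{count}
Under the assumptions of Theorem \ref{main}, let $0<r_1<r_2$. There is $c>0$, independent of $L$, such that for all large $T$ there are at least $cT^2/\log T$ distinct contractible periodic orbits in $\T\times TM$ with prime minimal period at most $T$, average action at most $\theta(\kappa r_2)$, and asymptotic Maslov index in $(r_1,r_2)$.
\end{cor}

\begin{proof}
Apply Proposition \ref{primes} to numbers $r_1'<r_2'$ in $(r_1,r_2)$. Consider the pairs $(j,p)$ such that $r_1'T/2\leq jd\leq r_1'T$ and $p\in\mathcal P_j$ is good. By \eqref{pnt}, their number is at least a positive multiple of $T^2/\log T$. For each pair we have $p\leq T$, and for large $T$ the corresponding orbit has index in $(r_1,r_2)$ by \eqref{window}. An orbit determines $p$, and by \eqref{window} it corresponds to at most $2D/d+1$ values of $j$.
\end{proof}

\begin{rem}
Tameness is needed only to realize $r$ by a \emph{limit} of periodic orbits. Indeed, let $r>0$ and $\epsilon>0$. Corollary \ref{count} gives two periodic orbits with indices slightly below and slightly above $r$. A convex combination of their measures has compact support, index exactly $r$, and action at most $\theta(\kappa r)+\epsilon$. For $r=0$, statement (ii) already gives $\hat\mu(\eta)=0$. So under \eqref{top} every non-negative number is the index of an invariant measure, for every Tonelli Lagrangian with global flow.
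\end{rem}

\begin{rem}\label{examples}
Let us justify the examples listed in the Introduction. Let $n\geq2$ and suppose that \eqref{top} fails. By the rational Hurewicz theorem, the universal covering $X$ of $M$ is rationally acyclic. Hence $X$ is not compact, and $\pi_1(M)$ is infinite. For every field $\mathbb F$ we have $H_{n-1}(X;\mathbb F)\cong H^1_c(X;\mathbb F)$, and since $X$ is simply connected this group vanishes if and only if $X$ has one end. Taking $\mathbb F=\Q$, we find that $\pi_1(M)$ has one end, so it is not a non-trivial free product. Moreover, $H_n(X;\mathbb F)$ and $H_{n-1}(X;\mathbb F)$ vanish for all fields. So for positive $i\geq n-2$ the group $H_i(X;\Z)$ is torsion-free, hence zero. If $n\leq4$, it follows that $X$ is contractible.
\end{rem}

\appendix

\section{Appendix: Families of loops with large essential dimension}

Here we prove Theorem \ref{families}. Let $X$ be the universal covering of $M$, and let $\Omega X$ be the connected space of loops based at a point $q_0\in X$. The families $g_j$ are the usual Pontryagin powers of a sphere in $\Omega X$. The point is to bound their dimension from below when the base point is allowed to move. Fadell and Husseini \cite{fh89} made a related passage from based to free loops for the Lusternik-Schnirelmann category. Finite covers of the manifold are used for a similar purpose, in filtered homology, in \cite{cdz26}. The gluing of forms in Step 4 is the standard \v Cech--de Rham construction, see \cite{bt82}.

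\begin{lem}\label{even}
Under \eqref{top} there are an even integer $d\geq2$, a map $f:S^d\to\Omega X$ and a class $z\in H^d(\Omega X;\R)$ such that $\langle f^*z,[S^d]\rangle=1$.
\end{lem}

\begin{proof}
We first recall the classical reason why some odd rational homotopy group of $X$ is non-zero. Let $V$ be a non-zero rational vector space and let $a\geq1$. The rational homology of $K(V,2a)$ is concentrated in even degrees and is non-zero in infinitely many of them. This is well known when $V$ is finite dimensional, and it follows in general by taking direct limits.

Suppose that the rationalization $X_\Q$ has homotopy only in even degrees. By induction, each of its Postnikov invariants lies in an odd cohomology group of a finite product of such spaces, and so vanishes. Thus $X_\Q$ is weakly equivalent to a product of spaces $K(V,2a)$, with at least one non-trivial factor by \eqref{top}. This is impossible, because $H_i(X;\Q)=0$ for $i>n$.

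Hence $\pi_d(\Omega X)\otimes\Q\neq0$ for some even $d\geq2$. The rational Hurewicz homomorphism of a connected loop space is injective \cite[Appendix]{mm65}, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
\emph{Step 1: the families.} We may assume that $f$ is given by a smooth map $S^d\times[0,1]\to X$. Choose $\kappa>0$ such that the loops $f(x)$ have speed at most $\kappa d$. Let $Z=(S^d)^j$ and define
\[
g:Z\to\Omega X,\qquad g(x_1,\dots,x_j)=f(x_1)*\dots*f(x_j),
\]
where each factor is run in time $1/j$. Let $g_j$ be the projection of $g$ to $M$. It is a continuous map into $\Lambda_1$, and its values are contractible loops with speed at most $\kappa jd$. The restriction of $g$ to each factor of $Z$ is homotopic to $f$. So $u:=g^*z$ is the sum of the $j$ standard generators of $H^d(Z;\R)$, and
\begin{equation}\label{power}
\langle u^j,[Z]\rangle=j!\neq0 .
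\end{equation}
Cover $M$ by $N$ open balls, and let $U_1,\dots,U_N$ be their inverse images in $X$. Each $U_i$ is a disjoint union of balls. Hence there are paths $\sigma_i(q)$ from $q_0$ to $q$ which depend continuously on $q\in U_i$.

\smallskip
\emph{Step 2: a smooth factorization.} Suppose that $g_j$ is homotopic to $b\circ a$, where $a:Z\to K$, $b:K\to\Lambda(M)$, and $K$ is a finite CW complex of dimension $w$. We must show that $w\geq(j-N)d$, and we may assume $j>N$.

We may take $K$ connected and simplicial \cite[Theorem 2C.5]{hat02}. The map $\Lambda(X)\to\Lambda(M)$ is a covering of the component of contractible loops. We pull this covering back to $K$, lift the homotopy starting from $g$, and keep a finite subcomplex which contains the image of $Z$. After this change, $K$ is a finite simplicial complex of dimension at most $w$, the map $b$ takes values in $\Lambda(X)$, and $b\circ a$ is homotopic to $g$ in $\Lambda(X)$.

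Realize $K$ as a subcomplex of the standard simplex in some $\R^m$, and let $a_1,\dots,a_m$ be the coordinates of $a$. Replace them by a smooth partition of unity subordinate to the open cover $\{a_l>0\}$ of $Z$. The new map sends each $x$ into the smallest simplex containing $a(x)$, so it is homotopic to $a$ in $K$. We may therefore assume that $a:Z\to\R^m$ is smooth. Then
\begin{equation}\label{rank}
\operatorname{rank}Da(x)\leq w,\qquad\forall x\in Z .
\end{equation}
Indeed, otherwise some linear image of $K$ in $\R^{w+1}$ would have interior points. Finally, we extend $b$ to an open neighborhood $O\subset\R^m$ which retracts onto $K$.

\smallskip
\emph{Step 3: the class $u$ is locally a pull-back by $a$.} Consider the open sets
\[
O_i=\{y\in O\mid b(y)(0)\in U_i\},\qquad Z_i=a^{-1}(O_i),
\]
which cover $O$ and $Z$ respectively, and the maps
\[
b_i:O_i\to\Omega X,\qquad b_i(y)=\sigma_i\bigl(b(y)(0)\bigr)*b(y)*\sigma_i\bigl(b(y)(0)\bigr)^{-1}.
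\]
We claim that
\begin{equation}\label{local}
u|_{Z_i}=a^*b_i^*z\quad\text{in }H^d(Z_i;\R).
\end{equation}
Let $\tau_x$ be the path traced by the base point during the homotopy from $g(x)$ to $b(a(x))$. Conjugating this homotopy by the initial segments of $\tau_x$ shows that $g$ is homotopic in $\Omega X$ to $x\mapsto\tau_x*b(a(x))*\tau_x^{-1}$. Therefore, on $Z_i$, the map $b_i\circ a$ is homotopic to $x\mapsto\Psi(\ell_i(x),x)$, where
\[
\ell_i(x)=\sigma_i\bigl(b(a(x))(0)\bigr)*\tau_x^{-1}\in\Omega X
\]
and
\[
\Psi:\Omega X\times Z\to\Omega X,\qquad\Psi(\ell,x)=\ell*g(x)*\ell^{-1}.
\]
Since $\Omega X$ is connected and $Z$ has no cohomology in degrees $1,\dots,d-1$, the K\"unneth formula gives
\[
H^d(\Omega X\times Z;\R)=H^d(\Omega X;\R)\oplus H^d(Z;\R).
\]
For fixed $x$, the map $\Psi(\cdot,x)$ is homotopic to $\ell\mapsto\ell*\ell^{-1}$, hence to a constant. For $\ell$ the constant loop, $\Psi(\ell,\cdot)$ is homotopic to $g$. So $\Psi^*z$ is the pull-back of $u$ by the projection onto $Z$, which proves \eqref{local}.

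\smallskip
\emph{Step 4: the dimension estimate.} Represent $u$ by a closed $d$-form $\omega$ on $Z$, and $b_i^*z$ by a closed $d$-form $\zeta_i$ on $O_i$. By \eqref{local} there are forms $\xi_i$ on $Z_i$ with $a^*\zeta_i=\omega+\mathrm d\xi_i$. Let $(\chi_i)$ be a smooth partition of unity subordinate to $Z_1,\dots,Z_N$. The class $u$ is also represented by
\[
\omega+\mathrm d\sum_{i=1}^N\chi_i\xi_i=\omega_1+\omega_2,\qquad\text{where}\quad
\omega_1=\sum_{i=1}^N\chi_i\,a^*\zeta_i,\quad\omega_2=\sum_{i=1}^N\mathrm d\chi_i\wedge\xi_i .
\]
Each term of $\omega_2^{N+1}$ contains some $1$-form $\mathrm d\chi_i$ twice, so $\omega_2^{N+1}=0$. Since $d$ is even, $\omega_1$ and $\omega_2$ commute, and
\[
(\omega_1+\omega_2)^j=\sum_{l=0}^N\binom jl\,\omega_1^{j-l}\wedge\omega_2^l .
\]
By \eqref{power} this form is not identically zero. Hence $\omega_1^{j-N}$ is non-zero at some point $x$. At this point $\omega_1$ is the pull-back by $Da(x)$ of an alternating form on $\R^m$, and so is $\omega_1^{j-N}$. The latter form has degree $(j-N)d$, so \eqref{rank} gives $(j-N)d\leq w$.
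\end{proof}

\begin{thebibliography}{CDZ26}

\bibitem[AF07]{af07} A. Abbondandolo and A. Figalli, \emph{High action orbits for Tonelli Lagrangians and superlinear Hamiltonians on compact configuration spaces}, J. Differential Equations \textbf{234} (2007), 626--653. Numbering as in arXiv:math/0609633.

\bibitem[AF08]{af08} A. Abbondandolo and A. Figalli, \emph{Invariant measures of Hamiltonian systems with prescribed asymptotic Maslov index}, J. Fixed Point Theory Appl. \textbf{3} (2008), 95--120. Numbering as in arXiv:0710.0067.

\bibitem[AFR22]{afr22} M.-C. Arnaud, A. Florio and V. Roos, \emph{Vanishing asymptotic Maslov index for conformally symplectic flows}, arXiv:2207.02155.

\bibitem[Ban80]{ban80} V. Bangert, \emph{Closed geodesics on complete surfaces}, Math. Ann. \textbf{251} (1980), 83--96.

\bibitem[BK83]{bk83} V. Bangert and W. Klingenberg, \emph{Homology generated by iterated closed geodesics}, Topology \textbf{22} (1983), 379--388.

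\bibitem[BT82]{bt82} R. Bott and L. W. Tu, \emph{Differential forms in algebraic topology}, Springer, 1982.

\bibitem[CDZ26]{cdz26} Z. Chen, S. Deng and H. Zhang, \emph{Infinitely many closed geodesic images on simply connected compact rank-one symmetric spaces}, arXiv:2610.21054.

\bibitem[Dui76]{dui76} J. J. Duistermaat, \emph{On the Morse index in variational calculus}, Adv. Math. \textbf{21} (1976), 173--195.

\bibitem[FH89]{fh89} E. Fadell and S. Husseini, \emph{A note on the category of the free loop space}, Proc. Amer. Math. Soc. \textbf{107} (1989), 527--536.

\bibitem[Gro78]{gro78} M. Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. \textbf{13} (1978), 303--310.

\bibitem[Hat02]{hat02} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Hei10]{hei11} D. Hein, \emph{The Conley conjecture for the cotangent bundle}, arXiv:1006.0372.

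\bibitem[Lon00]{lon00} Y. Long, \emph{Multiple periodic points of the Poincar\'e map of Lagrangian systems on tori}, Math. Z. \textbf{233} (2000), 443--470.

\bibitem[Lu08]{lu09} G. Lu, \emph{The Conley conjecture for Hamiltonian systems on the cotangent bundle and its analogue for Lagrangian systems}, arXiv:0806.0425.

\bibitem[Maz11]{maz11} M. Mazzucchelli, \emph{The Lagrangian Conley conjecture}, Comment. Math. Helv. \textbf{86} (2011), 189--246; arXiv:0810.2108.

\bibitem[Mil59]{mil59} J. Milnor, \emph{On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. \textbf{90} (1959), 272--280.

\bibitem[MM65]{mm65} J. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Rue85]{rue85} D. Ruelle, \emph{Rotation numbers for diffeomorphisms and flows}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{42} (1985), 109--115.

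\bibitem[Vit18]{vit18} C. Viterbo, \emph{Non-convex Mather's theory and the Conley conjecture on the cotangent bundle of the torus}, arXiv:1807.09461.

\end{thebibliography}

\end{document}
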